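\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ao}{\mathfrak a}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\lo}{\mathsf L}
\newcommand{\hi}{\mathsf H}
\newcommand{\HH}{\mathbb H}
\newcommand{\WW}{\mathbb W}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ue}{\mathrm e}
\newcommand{\ui}{\mathrm i}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fw}{\mathfrak w}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\1}{\mathbf 1}
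\newcommand{\ran}{\operatorname{ran}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short derivation of the Bogoliubov--Fr\"ohlich spectrum in the Gross--Pitaevskii regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lampart and Triay proved that the excitation spectrum of $N$ bosons and one impurity in the Gross--Pitaevskii regime converges to that of the renormalized Bogoliubov--Fr\"ohlich Hamiltonian. We give a short, self-contained proof under the same hypotheses and improve the error from $N^{-1/80}$ to $N^{-1/30}(\log N)^2$. It uses a completion of squares, one explicit linear transformation of the field, and one Schur complement estimate, which also constructs the limiting operator. We recover the ground state energy up to order one, correcting a factor of two in its logarithmic term.
\end{abstract}

\tableofcontents

\section{Introduction}

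A cold dilute Bose gas is condensed, and Bogoliubov~\cite{Bog} predicted that its low-lying states consist of non-interacting phonons. In the Gross--Pitaevskii regime this was proved in~\cite{BBCS}, and simpler proofs were given in~\cite{HST,Br}. An impurity moving through the gas emits and absorbs phonons. The standard model for this process is the Bogoliubov--Fr\"ohlich Hamiltonian, whose logarithmic ultraviolet divergence was observed in~\cite{GSRD} and removed in~\cite{La}. The model has been derived in mean-field limits~\cite{MS,LP,LPS} and, by Lampart and Triay~\cite{LT}, in the Gross--Pitaevskii regime. The purpose of this article is to give a simpler proof of the results of~\cite{LT}.

Let $0\le V,W\in L^2(\R^3)$ be even and compactly supported. For large $N$ we regard $V_N=N^2V(N\,\cdot)$ and $W_N=NW(\sqrt N\,\cdot)$ as functions on the unit torus $\T^3$, and consider
\begin{equation}
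H_N=-\Delta_x-\sum_{i=1}^N\Delta_{y_i}+\sum_{i<j}V_N(y_i-y_j)+\sum_{i=1}^NW_N(x-y_i)
\end{equation}
on $\mathscr H_N=L^2(\T^3)\otimes L^2(\T^3)^{\otimes_{\rm sym}N}$. The scattering length $\ao_v$ of a potential $v\geq0$ is given by
\begin{equation}\label{eq:a}
8\pi\ao_v=\inf_{\phi\in\dot H^1(\R^3)}\int_{\R^3}\big(2|\nabla\phi|^2+v|1+\phi|^2\big).
\end{equation}
We write $\cN$ for the number of bosons orthogonal to the constant function, and $e_0(A)\le e_1(A)\le\dots$ for the min-max values of $A$. We make the same assumption as~\cite{LT}.

\begin{cond}[Bose--Einstein condensation]\label{cond}
For some $c,d>0$ and all large $N$,
\[H_N\ge 4\pi\ao_VN+c\,\cN-d\sqrt N.\]
\end{cond}

This holds for radial $V$~\cite{BBCS2,HST}. Condensation for non-radial potentials is treated in~\cite{RT}.

\begin{thm}\label{thm:energy}
Under Condition~\ref{cond},
\[
e_0(H_N)=4\pi\ao_VN+8\pi\ao_W\sqrt N-32\pi\big(\tfrac{2\pi}3-\sqrt3\big)\ao_W^4\log\sqrt N+\cO(1).
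\]
\end{thm}

\begin{rem}
In the arXiv version of~\cite[Theorem~1.2]{LT} the third term has $\log N$ in place of $\log\sqrt N$. The discrepancy arises in the last step of the proof given there. That step evaluates the same integral as~\eqref{eq:J} below, and this integral is cut off at momentum $\sqrt N$, the inverse range of $W_N$. Our value agrees with the coefficient of $\log\Lambda$ computed in~\cite{La}, taken at $\Lambda=\sqrt N$. The statements on the excitation spectrum are not affected.
\end{rem}

The effective Hamiltonian acts on $\mathscr H_+=L^2(\T^3)\otimes\Gamma(\{1\}^\perp)$, where $\Gamma$ denotes the bosonic Fock space. For $k\in2\pi\mathbb Z^3\setminus\{0\}$ set
\[
\epsilon_k=\sqrt{k^4+16\pi\ao_Vk^2},\qquad w_k=8\pi\ao_W|k|\,\epsilon_k^{-1/2},
\]
and let
\[
H_\BF^\Lambda=-\Delta_x+\dG(\epsilon)+\sum_{0<|k|\le\Lambda}w_k\big(\ue^{\ui kx}a_k+\ue^{-\ui kx}a_k^*\big).
\]
The following result is due to~\cite{La,LT}. We obtain it along the way.

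\begin{prop}\label{prop:ren}
There are numbers $E_\Lambda$ such that $H_\BF^\Lambda-E_\Lambda$ converges in norm resolvent sense, as $\Lambda\to\infty$, to a semibounded self-adjoint operator $H_\BF$ with compact resolvent. The limit is unique up to an additive constant.
\end{prop}

The main result is~\cite[Theorem~1.5]{LT} with a better rate.

\begin{thm}\label{thm:spec}
Under Condition~\ref{cond}, for every fixed $j$,
\[
e_j(H_N)-e_0(H_N)=e_j(H_\BF)-e_0(H_\BF)+\cO\big(N^{-1/30}(\log N)^2\big).
\]
\end{thm}

Since we compare resolvents, we also obtain~\cite[Corollary~1.6]{LT}. Let $U_X:\mathscr H_+\to\mathscr H_N$ be the excitation map of~\cite{LNSS}. It vanishes on $\{\cN>N\}$ and is unitary on $\{\cN\le N\}$, where it places the missing bosons in the constant function. Let $U_{\rm B}$ be the Bogoliubov transformation defined in Section~\ref{sec:not}.

\begin{cor}\label{cor}
Under Condition~\ref{cond}, for every continuous function $\theta$ vanishing at infinity,
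\[
U_X^*\,\theta\big(H_N-e_0(H_N)\big)U_X\longrightarrow U_{\rm B}\,\theta\big(H_\BF-e_0(H_\BF)\big)U_{\rm B}^*
\]
in norm. Hence the spectral projections converge in norm, the eigenvectors converge along subsequences, and the unitary groups converge strongly.
\end{cor}

\begin{rem}[Comparison with earlier work]
The proof in~\cite{LT} conjugates $H_N$ by five unitaries, one of them with a cubic generator, and controls them by commutator expansions. It then analyses a limiting operator on a singular domain, using fractional power estimates that are uniform in $N$. Two observations let us avoid both steps.

First, the cubic correlations among the bosons carry their energy at momenta of order $N$, whereas the impurity only sees momenta up to $\sqrt N$. After completing squares we cap the kinetic energy between these scales. The cubic correlations then disappear from the lower bound, and they enter the upper bound as one explicit term of a trial state.

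Second, the divergence that is left is only logarithmic. We aim at a power-law error, so we can afford a~priori bounds that lose a logarithm. The high modes can then be eliminated by one Schur complement on the ordinary form domain.

Several ingredients are known. The squares of Section~\ref{sec:squares} are a version of those of Brooks~\cite{Br}; see also~\cite{FS,BBCO}. The projected scattering equation follows~\cite{HST,Br}, and the cubic term of the trial state goes back to~\cite{YY}. Spending only the high-momentum kinetic energy on short-range correlations is the idea behind the Dyson lemma of~\cite{LSS}. The Weyl transformation is that of~\cite{Ne}. Following it by a two-boson correction that includes $W_N$, and extending $H_N$ to the whole Fock space, are taken from~\cite{LT}. Lemma~\ref{lem:comp} is a quantitative form of Mosco convergence~\cite{Mo}, and Lemma~\ref{lem:loc} is the localization method of~\cite{LS,LNSS}. The proofs below do not rely on any estimate from these papers.
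\end{rem}

\section{Preliminaries}

\subsection{Outline of the article}

We split the modes at a momentum $\Lambda$. In Section~\ref{sec:ren} we introduce a class of \emph{dressed Hamiltonians} and show that, up to a constant, they are all close to one operator $h_\Lambda$ on the low modes. This proves Proposition~\ref{prop:ren}. In Section~\ref{sec:trafo} we take $\Lambda=N^{1/10}$ and write $H_N$ as a constant, plus a dressed Hamiltonian, plus a non-negative form $\cS$. In Section~\ref{sec:conv} we drop $\cS$ for a lower bound and make it small for an upper bound. The main results are deduced in Section~\ref{sec:main}.

\subsection{Notation}\label{sec:not}

Momenta lie in $2\pi\mathbb Z^3$, and $\widehat\phi(k)=\int\ue^{-\ui ky}\phi$. The low and high modes are $\lo=\{0<|k|\le\Lambda\}$ and $\hi=\{|k|>\Lambda\}$. We write $a_y=\sum_{k\ne0}\ue^{\ui ky}a_k=a_y^\lo+a_y^\hi$ and $\cN_\hi=\sum_\hi a_k^*a_k$. Constants in $\lesssim$ and $\cO$ do not depend on $N$ or $\Lambda$, which are always large. We write $A[\Psi]$ or $\langle A\rangle$ for the value of a form on $\Psi$, and $A_{\le M}$ for its restriction to $\{\cN\le M\}$.

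We measure the boson positions relative to the impurity~\cite{LLP}. This unitary change of variables sets $x=0$ in the interaction terms and replaces $-\ui\nabla_x$ by
\[
p=-\ui\nabla_x-\dG(k),\qquad\text{so that}\quad p\,a_k^*=a_k^*(p-k).
\]

For real even sequences $f,\sigma\in\ell^2$ and $\gamma=\sqrt{1+\sigma^2}$, the Weyl and Bogoliubov transformations
\[
\mathcal W_f=\ue^{a^*(f)-a(f)},\qquad
\mathcal B_\sigma=\exp\Big(\tfrac12\sum_k\operatorname{arsinh}(\sigma_k)(a_k^*a_{-k}^*-a_ka_{-k})\Big)
\]
satisfy $\mathcal W_f^*a_k\mathcal W_f=a_k+f_k$ and $\mathcal B_\sigma^*a_k\mathcal B_\sigma=\gamma_ka_k+\sigma_ka_{-k}^*$, and $\mathcal B_\sigma$ commutes with $p$. We use two standard facts. These unitaries depend strongly continuously on $f,\sigma\in\ell^2$. They and their inverses are bounded on $D(\cN^j)$ for every $j\geq0$, uniformly for $f,\sigma$ in bounded sets. We set $U_{\rm B}=\mathcal B_{\sigma^\circ}$, where $\gamma^\circ_k\pm\sigma^\circ_k=(|k|/\sqrt{\epsilon_k})^{\pm1}$.

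We also use Agmon's inequality $\|\phi\|_\infty^2\lesssim\|\nabla\phi\|_2\|\Delta\phi\|_2$ for functions on $\T^3$ with mean zero.

\subsection{The projected scattering problems}

Let $0\le v\in L^2(\R^3)$ be even and compactly supported, and let $v_n=n^2v(n\,\cdot)$ with $n\ge\Lambda^2$. For $|q|\le\Lambda$ put $S_q=\{k\in\hi:q-k\in\hi\}$ and $\zeta_q(r)=\frac12(1+\ue^{\ui qr})$. Let $\phi_q$ be the minimizer in
\begin{equation}\label{eq:tau}
\tau_q=\min_{\operatorname{supp}\widehat\phi\subset S_q}\Big\{\sum_k\big(k^2+(q-k)^2\big)|\widehat\phi(k)|^2+\int_{\T^3}v_n|\zeta_q+\phi|^2\Big\},
\end{equation}
and set $\rho_q=v_n(\zeta_q+\phi_q)$. The next lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:scat}
The sequences $\widehat\phi_q$ and $\widehat\rho_q$ are real and invariant under $k\mapsto q-k$. Moreover $\widehat\rho_q(0)=\tau_q$, and
\begin{gather}
\big(k^2+(q-k)^2\big)\widehat\phi_q(k)=-\widehat\rho_q(k)\qquad(k\in S_q),\label{eq:EL}\\
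\tau_q+\|\rho_q\|_1+\int v_n|\phi_q|^2\lesssim\frac1n,\qquad|\widehat\phi_q(k)|\lesssim\frac1{nk^2},\qquad\|\phi_0\|_\infty\lesssim1,\label{eq:sc1}\\
|n\widehat\rho_q(k)-8\pi\ao_v|\lesssim\frac{|k|+\Lambda\log n}n,\label{eq:sc2}\\
n^2\tau_0=8\pi\ao_vn+(8\pi\ao_v)^2\sum_{k\in\lo}\frac1{2k^2}+\cO(1).\label{eq:sc3}
\end{gather}
\end{lem}

From now on $\phi_q,\rho_q,\tau_q$ refer to $(v,n)=(V,N)$. For $(v,n)=(W,\sqrt N)$ we only need $q=0$, and we write $\varphi,\rho_W,\tau_W$.

\subsection{Comparison of resolvents}

Let $A\ge1$ be a closed form, not necessarily densely defined. Its inverse, extended by zero, satisfies
\begin{equation}\label{eq:var}
\langle\Omega,A^{-1}\Omega\rangle=\sup_\Psi\big(2\Re\langle\Omega,\Psi\rangle-A[\Psi]\big).
\end{equation}
For two such forms and $\operatorname{Im}z=1$ we have
\begin{equation}\label{eq:shift}
\|(A+z)^{-1}-(B+z)^{-1}\|\le(1+|z|)^2\|A^{-1}-B^{-1}\|,
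\end{equation}
because the difference on the left equals $(1-z(A+z)^{-1})(A^{-1}-B^{-1})(1-z(B+z)^{-1})$.

\begin{lem}\label{lem:comp}
Let $A,B\ge1$. Suppose that for every $\Psi$ in the domain of $B$ there is $\Psi'$ with $A[\Psi']\le(1+\delta)B[\Psi]$ and $\|\Psi'-\Psi\|\le\delta B[\Psi]^{1/2}$. Then $B^{-1}\le A^{-1}+3\delta$.
\end{lem}

\begin{proof}
Let $\|\Omega\|=1$ and $\Psi=B^{-1}\Omega$, so that $B[\Psi]=\langle\Omega,\Psi\rangle\le1$. Insert $\Psi'$ in~\eqref{eq:var}.
\end{proof}

\begin{lem}\label{lem:loc}
Let $A$ be a closed form that changes $\cN$ by at most two. Suppose that $\pm A\lesssim D\lesssim A+b$ for a form $D$ commuting with $\cN$ and a number $b\ge1$. Suppose also that $A_{\le M}\ge2$, and that $A\gtrsim M$ on $\{\cN\ge M/2\}$. If $bM^{-2}$ is small enough, then $A\ge1$ and
\[0\le A^{-1}-(A_{\le M})^{-1}\lesssim bM^{-2}+M^{-1}.\]
\end{lem}

\begin{proof}
Let $\vartheta(n)$ be $0$ for $n\le M/2$, $\pi/2$ for $n\ge M$, and linear in between. Put $\Psi_1=\cos\vartheta(\cN)\Psi$, $\Psi_2=\sin\vartheta(\cN)\Psi$ and $A'[\Psi]=A[\Psi_1]+A[\Psi_2]\ge2\|\Psi\|^2$. Then
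\[
A[\Psi]-A'[\Psi]=\sum_{|n-n'|\le2}\big(1-\cos(\vartheta(n)-\vartheta(n'))\big)\langle\Psi^{(n)},A\Psi^{(n')}\rangle=\cO\big(M^{-2}D[\Psi]\big).
\]
Hence $A\ge(1-CbM^{-2})A'\geq1$. For $\|\Omega\|=1$ we use $\|\Psi-\Psi_1\|\le\|\Psi_2\|$ to get
\[
2\Re\langle\Omega,\Psi\rangle-A'[\Psi]\le\langle\Omega,(A_{\le M})^{-1}\Omega\rangle+2\|\Psi_2\|-C^{-1}M\|\Psi_2\|^2 .
\]
The last two terms are at most $C/M$, and~\eqref{eq:var} gives the claim.
\end{proof}

\section{Renormalization of the Bogoliubov--Fr\"ohlich Hamiltonian}\label{sec:ren}

\subsection{Dressed Hamiltonians: removing the high modes}

Let $f$ be real and even, with $g_k=-kf_k$ square summable. Then $\mathcal W_f^*p\,\mathcal W_f=p+a(g)+a^*(g)$. Squaring and normal ordering gives
\begin{gather}
\mathcal W_f^*p^2\mathcal W_f=p^2+B+Q+Q^*+\sum_kk^2f_k(a_k+a_k^*+f_k),\label{eq:p2}\\
B=2a^*(g)\cdot p+2p\cdot a(g)+2a^*(g)\cdot a(g),\qquad Q=a(g)\cdot a(g).\notag
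\end{gather}
Let $f_k^\circ=-w_k(k^2+\epsilon_k)^{-1}\1_{|k|>\kappa}$, with a constant $\kappa$ to be fixed below. A \emph{dressed Hamiltonian at scale $\Lambda$} is a form
\begin{equation}\label{eq:dressed}
\HH=H_0+\WW+\sum_{|k|\le\kappa}w_k(a_k+a_k^*)+B+Q+Q^*,\qquad H_0=p^2+\dG(\omega),\quad\WW=\dG(\fw),
\end{equation}
whose data satisfy the following conditions.
\begin{enumerate}
\item[(i)] On $\lo$ we have $\omega=\epsilon$ and $f=f^\circ$.
\item[(ii)] For all $k$, $\omega_k\ge\min(k^2,\Lambda^{10})$ and $|f_k|\le C_0k^{-2}$. Moreover $\|g\|_2^2\le C_0\Lambda^5$.
\item[(iii)] The operator $\fw\geq0$ is either zero or the compression of $W_N$ to the high modes.
\end{enumerate}
Here $C_0$ depends only on $W$. Let $\Pi=\1_{\cN_\hi=0}$. The restriction $h_\Lambda$ of $\HH$ to $\ran\Pi$ is the same for all dressed Hamiltonians.

The only effect of the high modes will be a shift in energy, which is given by a problem for the impurity and two bosons. On functions of two boson momenta $(k,l)$ define
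\begin{gather*}
\fk=(k+l)^2+\omega_k+\omega_l+\fw_1+\fw_2,\qquad F(k,l)=g_k\cdot g_l\,\1_{(k,l)\notin\lo\times\lo},\\
\chi=-\fk^{-1}F,\qquad E=2\langle F,\fk^{-1}F\rangle=2\langle\chi,\fk\chi\rangle.
\end{gather*}
By (iii), $\chi$ vanishes on $\lo\times\lo$. For a symmetric kernel $\xi$ let $T_\xi=\sum\xi(k,l)a_k^*a_l^*$. Finally we set
\[
M=\Lambda^{1/3},\qquad\mu=C_1\log\Lambda,\qquad\|\Psi\|_*^2=(H_0+\WW+\mu)[\Psi].
\]

\begin{prop}\label{prop:schur}
If the constants $\kappa$ and $C_1$ are large enough, every dressed Hamiltonian has the following properties.
\begin{enumerate}
\item[a)] $\frac12\|\Psi\|_*^2\le(\HH+\mu)[\Psi]\le\frac32\|\Psi\|_*^2$, and $0\le E\lesssim\mu$.
\item[b)] Let $\Psi\in\{\cN\le2M\}$, $\Phi=\Pi\Psi$ and $\Theta=\Psi-\Phi$. Then $\|T_\chi\Phi\|_*\lesssim\|\Phi\|_*$ and
\[
(\HH+E+\mu)[\Psi]=(h_\Lambda+\mu)[\Phi]+\|\Theta-T_\chi\Phi\|_*^2+\cO\big(\Lambda^{-1/3}\|\Psi\|_*^2\big).
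\]
\item[c)] The inverses of $\HH+E+\mu$, $h_\Lambda+\mu$ and $(h_\Lambda+\mu)_{\le M}$ differ by $\cO(\Lambda^{-1/3})$ in norm.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Proof of a).} Splitting the sums at $|k|=\Lambda^5$, we get from (ii)
\begin{equation}\label{eq:sums}
\sum_{|k|>R}\frac{|g_k|^2}{\omega_k}\lesssim\frac1R\quad(\kappa\le R\le\Lambda),\qquad
\sum_{|l|\le|k|}\frac{|g_k|^2|g_l|^2}{\omega_k}\lesssim\log\Lambda,
\end{equation}
with constants independent of $\kappa$. The second bound gives $E\lesssim\log\Lambda$. The first gives $\|a(g)\Psi\|^2\lesssim\kappa^{-1}\langle H_0\rangle$, and so $\pm B\lesssim\kappa^{-1/2}H_0$. To bound $Q$ we order the two momenta by size. With $g^{(k)}_l=g_l(2\cdot\1_{|l|<|k|}+\1_{|l|=|k|})$,
\begin{equation}\label{eq:Q}
|\langle Q\rangle|\le\sum_k|g_k|\,\|a^*(g^{(k)})\Psi\|\,\|a_k\Psi\|.
\end{equation}
Since $\|a^*(g^{(k)})\Psi\|\le\|a(g^{(k)})\Psi\|+\|g^{(k)}\|_2\|\Psi\|$, the Cauchy--Schwarz inequality and~\eqref{eq:sums} yield
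\[
|\langle Q\rangle|\lesssim\kappa^{-1}\langle H_0\rangle+\sqrt{\log\Lambda}\,\|\Psi\|\langle H_0\rangle^{1/2}.
\]
The linear term in~\eqref{eq:dressed} is at most $C_\kappa\|\Psi\|\langle H_0\rangle^{1/2}$. Choosing first $\kappa$ and then $C_1$ proves a).

\emph{Proof of b).} We have $\|\Psi\|_*^2=\|\Phi\|_*^2+\|\Theta\|_*^2$. The small parameter comes from
\begin{equation}\label{eq:gap}
\|\Theta\|^2\le\cN_\hi[\Theta]\le\Lambda^{-2}\|\Theta\|_*^2 .
\end{equation}
Treating the low and high parts of $g$ separately, we find
\[
\|a(g)\Theta\|\lesssim(\Lambda M)^{1/2}\|\Theta\|+\Lambda^{-1/2}\|\Theta\|_*\lesssim\Lambda^{-1/3}\|\Theta\|_*.
\]
As $\langle a(g)\Phi,p\Theta\rangle=0$, it follows that $B[\Psi]=B[\Phi]+\cO(\Lambda^{-1/3}\|\Psi\|_*^2)$. By~\eqref{eq:Q} and~\eqref{eq:sums}, $|Q[\Theta]|\lesssim(M\mu)^{1/2}\|\Theta\|\|\Theta\|_*$. Also $\langle\Theta,Q\Phi\rangle=0$, and the linear term commutes with $\Pi$. With~\eqref{eq:gap} we obtain
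\begin{equation}\label{eq:block}
(\HH+\mu)[\Psi]=(h_\Lambda+\mu)[\Phi]+\|\Theta\|_*^2+2\Re\langle\Theta,Q^*\Phi\rangle+\cO\big(\Lambda^{-1/3}\|\Psi\|_*^2\big).
\end{equation}

It remains to complete the square in $\Theta$. On the $n$-boson sector, $T_\xi\Phi$ is $\sqrt{(n+1)(n+2)}$ times the symmetrization of $\xi\otimes\Phi$. Therefore
\begin{equation}\label{eq:T}
\|T_\xi\Phi\|\lesssim M\|\xi\|_2\|\Phi\|,\qquad\|T_\xi\Phi\|_*\lesssim M\langle\xi,\fk\xi\rangle^{1/2}\|\Phi\|_* .
\end{equation}
Since $E\lesssim\mu$, we have $\Lambda\|\chi\|_2+\|(k+l)\chi\|_2\lesssim\mu^{1/2}$. The relations $pT_\xi=T_\xi p-T_{(k+l)\xi}$ and $\fk\chi=-F$ show that, for every $\Theta'\perp\ran\Pi$,
\begin{multline*}
\langle\Theta',T_\chi\Phi\rangle_*+\langle\Theta',Q^*\Phi\rangle\\
=\langle p\Theta',T_\chi p\Phi\rangle-\langle\Theta',T_{(k+l)\chi}\cdot p\Phi\rangle+\langle\Theta',T_\chi(\dG(\omega)+\mu)\Phi\rangle .
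\end{multline*}
As $\Phi$ contains only low modes, $\|(\dG(\omega)+\mu)\Phi\|\lesssim M^{1/2}\Lambda\|\Phi\|_*$. Thus~\eqref{eq:gap} and~\eqref{eq:T} give
\begin{equation}\label{eq:s1}
|\langle\Theta',T_\chi\Phi\rangle_*+\langle\Theta',Q^*\Phi\rangle|\lesssim M^{3/2}\Lambda^{-1}\mu^{1/2}\|\Theta'\|_*\|\Phi\|_*\lesssim\Lambda^{-1/3}\|\Theta'\|_*\|\Phi\|_* .
\end{equation}
Next we normal order $T_\chi^*T_F$. Since $T_\chi^*\Phi=0$, this gives
\[
\langle T_\chi\Phi,Q^*\Phi\rangle=-E\|\Phi\|^2+4\Big\langle a(g)\Phi,\sum_{l\in\lo}b_la_l\Phi\Big\rangle,\qquad b_l=\sum_{k\in\hi}g_k\overline{\chi(k,l)}.
\]
By~\eqref{eq:sums}, $\|b\|_2^2\lesssim\Lambda^{-1}\langle\chi,\fk\chi\rangle$, so the last term is $\cO(\Lambda^{-1/3}\|\Phi\|_*^2)$. Taking $\Theta'=T_\chi\Phi$ in~\eqref{eq:s1} now shows that $\|T_\chi\Phi\|_*\lesssim\|\Phi\|_*$, and then that
\[\|T_\chi\Phi\|_*^2=E\|\Phi\|^2+\cO(\Lambda^{-1/3}\|\Phi\|_*^2).\]
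We insert this and~\eqref{eq:s1}, with $\Theta'=\Theta$, in~\eqref{eq:block}. Since $E\|\Theta\|^2$ is negligible by~\eqref{eq:gap}, b) follows.

\emph{Proof of c).} By a), Lemma~\ref{lem:loc} applies to $\HH+E+\mu$ and to $h_\Lambda+\mu$, with $D=\|\cdot\|_*^2$ and $b=1$. So restricting either form to $\{\cN\le M\}$ changes its inverse by $\cO(M^{-1})$. By a), b) and~\eqref{eq:gap}, Lemma~\ref{lem:comp} applies with the maps $\Psi\mapsto\Pi\Psi$ and $\Phi\mapsto\Phi+T_\chi\Phi$. It gives
\[
\big((\HH+E+\mu)_{\le M}\big)^{-1}\le(h_\Lambda+\mu)^{-1}+C\Lambda^{-1/3},\quad
\big((h_\Lambda+\mu)_{\le M}\big)^{-1}\le(\HH+E+\mu)^{-1}+C\Lambda^{-1/3}.\qedhere
\]
\end{proof}

By a), $e_j(h_\Lambda+\mu)\le\frac32(e_j(-\Delta_x)+\mu)\lesssim\mu$ for fixed $j$. Put $\delta_\Lambda=\Lambda^{-1/3}(\log\Lambda)^2$. For $A\ge1$ with compact inverse, the min-max principle applied to the inverses gives
\begin{equation}\label{eq:ev}
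\|A^{-1}-(h_\Lambda+\mu)^{-1}\|\lesssim\Lambda^{-1/3}\quad\Longrightarrow\quad e_j(A)=e_j(h_\Lambda)+\mu+\cO(\delta_\Lambda).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:ren}}

Let $U_\Lambda=\mathcal W_f$ with $f=f^\circ\1_{|k|\le\Lambda}$. With $g^\circ_k=-kf^\circ_k$, define
\[
E^{(1)}_\Lambda=\sum_{k\in\lo}w_kf_k^\circ,\qquad
E^{(2)}_\Lambda=2\sum_{k,l\in\lo}\frac{(g^\circ_k\cdot g^\circ_l)^2}{(k+l)^2+\epsilon_k+\epsilon_l}\lesssim\mu,\qquad
E_\Lambda=E^{(1)}_\Lambda-E^{(2)}_\Lambda,
\]
and $A_\Lambda=U_\Lambda^*H_\BF^\Lambda U_\Lambda-E_\Lambda$.

Let $\Lambda\le\Lambda'\le2\Lambda$. By~\eqref{eq:p2} and the choice of $f^\circ$, the operator $A_{\Lambda'}-E^{(2)}_{\Lambda'}$ is a dressed Hamiltonian at scale $\Lambda$, with $\fw=0$ and $E=E^{(2)}_{\Lambda'}-E^{(2)}_\Lambda$. Hence
\begin{equation}\label{eq:Ah}
\|(A_{\Lambda'}-E^{(2)}_\Lambda+\mu)^{-1}-(h_\Lambda+\mu)^{-1}\|\lesssim\Lambda^{-1/3}.
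\end{equation}
This holds in particular for $\Lambda'=\Lambda$, so~\eqref{eq:shift} and~\eqref{eq:ev} give
\[
\|(A_{\Lambda'}+\ui)^{-1}-(A_\Lambda+\ui)^{-1}\|+|e_j(A_{\Lambda'})-e_j(A_\Lambda)|\lesssim\delta_\Lambda.
\]
Summing over dyadic scales, we see that the eigenvalues and the resolvents converge with rate $\delta_\Lambda$. The limit $R$ of the resolvents is compact and satisfies $R^*-R=2\ui R^*R=2\ui RR^*$.

The operator $R$ is injective. Indeed, suppose $R\Psi=0$, and let $\Phi$ be in the form domain of $p^2+\dG(\epsilon)$. By Proposition~\ref{prop:schur}~a),
\[
|\langle\Phi,\Psi\rangle|^2\le\langle\Phi,|A_\Lambda+\ui|\Phi\rangle\,\|\Psi\|\,\|(A_\Lambda+\ui)^{-1}\Psi\|\le C_{\Phi,\Psi}\,\mu\,\delta_\Lambda\longrightarrow0 .
\]
Thus $R=(A_\infty+\ui)^{-1}$ for a self-adjoint operator $A_\infty$. The $A_\Lambda$ are uniformly bounded below, so $A_\infty$ is semibounded and $e_j(A_\Lambda)\to e_j(A_\infty)$. Since $U_\Lambda\to\mathcal W_{f^\circ}$ strongly and $R$ is compact, $H_\BF^\Lambda-E_\Lambda$ converges in norm resolvent sense to $H_\BF=\mathcal W_{f^\circ}A_\infty\mathcal W_{f^\circ}^*$.

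If another family $E'_\Lambda$ also gives a limit, then $E_\Lambda-E_\Lambda'$ is bounded, since otherwise the resolvents would tend strongly to zero along a subsequence. So the two limits differ by a constant.\qed

We record for later use that
\begin{equation}\label{eq:hBF}
e_j(h_\Lambda)=e_j(H_\BF)-E^{(2)}_\Lambda+\cO(\delta_\Lambda).
\end{equation}

\section{Transformation of the Hamiltonian}\label{sec:trafo}

From now on
\[
N=\Lambda^{10},\qquad K=\Lambda^8 .
\]
We work on the space $\mathcal D$ of vectors $\Psi$ such that $\cN^j\Psi$ is in the form domain of $p^2+\dG(k^2)$ for all $j\geq0$. All the sums below converge on $\mathcal D$.

\subsection{The excitation Hamiltonian}

For families of operators $X_{yy'}$ and $X_y$ we write
\[
\|X\Psi\|_V^2=\iint V_N(y-y')\|X_{yy'}\Psi\|^2,\qquad\|X\Psi\|_W^2=\int W_N(y)\|X_y\Psi\|^2 .
\]
Let $n_0=(N-\cN)_+$, $\nu=\sqrt{n_0(n_0-1)}$ and $A_{yy'}=\nu+(a_y+a_{y'})\sqrt{n_0}+a_ya_{y'}$. Define
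\begin{equation}\label{eq:H}
\mathcal H[\Psi]=\|p\Psi\|^2+\sum_kk^2\|a_k\Psi\|^2+\tfrac12\|A\Psi\|_V^2+\|(\sqrt{n_0}+a_y)\Psi\|_W^2 .
\end{equation}
We identify $\mathscr H_N$ with $\{\cN\le N\}$ by means of $U_X$. Annihilating one or two bosons of the condensate then amounts to multiplying by $\sqrt{n_0}$ or $\nu$, so $H_N=\mathcal H_{\le N}$. The form $\mathcal H$ is non-negative and does not couple $\{\cN\le N\}$ to $\{\cN>N\}$. Hence
\begin{equation}\label{eq:trunc}
H_N[\1_{\cN\le N}\Psi]\le\mathcal H[\Psi].
\end{equation}

\subsection{Boson-boson interactions: completing two squares}\label{sec:squares}

Let $u_0=N$, and $u_q=2\sqrt Na_q$ for $q\in\lo$. For $k\in\hi$ put $\eta_k=N\widehat\phi_0(k)$ and
\begin{gather*}
C_k=\sum_{q\in\lo}\widehat\phi_q(k)a^*_{q-k}u_q,\qquad c_k=a_k-\eta_ka_{-k}^*-C_k,\qquad
\Xi_{yy'}=\sum_{q\in\lo}\ue^{\ui qy'}\phi_q(y-y')u_q,\\
A'_{yy'}=a_ya_{y'}+\sqrt N(a^\hi_y+a^\hi_{y'})-N\phi_0(y-y')-\Xi_{yy'},\\
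H_{\rm Bog}=\sum_{k\in\lo}\Big((k^2+8\pi\ao_V)a_k^*a_k+4\pi\ao_V(a_ka_{-k}+a_k^*a_{-k}^*)\Big).
\end{gather*}

\begin{prop}\label{prop:squares}
For $\Psi\in\mathcal D$,
\[
\sum_kk^2\|a_k\Psi\|^2+\tfrac12\|A\Psi\|_V^2=\big\langle\tfrac12N(N-1)\tau_0+H_{\rm Bog}\big\rangle+\sum_{k\in\hi}k^2\|c_k\Psi\|^2+\tfrac12\|A'\Psi\|_V^2+\mathcal E,
\]
where
\[
|\mathcal E|\le\tfrac14\|A'\Psi\|_V^2+C\big\langle\cN_\hi+\Lambda^{-1/2}(\cN+1)+\Lambda^{7/2}N^{-1}(\cN+1)^2\big\rangle .
\]
Moreover,
\begin{equation}\label{eq:C}
\sum_kk^2\|C_k\Psi\|^2\lesssim\Big\langle\cN+\frac{\Lambda}{N}\cN^2\Big\rangle,\qquad
\sum_k\min(k^2,K^2)\|C_k\Psi\|^2\lesssim\Big\langle\frac KN\cN+\frac\Lambda N\cN^2\Big\rangle.
\end{equation}
\end{prop}

\begin{proof}
\emph{The identity.} We first replace $A$ by $A^0_{yy'}=(\sqrt N+a_y)(\sqrt N+a_{y'})$. Below, $q$ and $q'$ run over $\lo\cup\{0\}$. We have $A^0=A'+Z$ with
\[Z_{yy'}=\sum_q\ue^{\ui qy'}(\zeta_q+\phi_q)(y-y')u_q.\]
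With $\alpha_0=\sqrt N$ and $\alpha_k=a_k$ for $k\neq0$, this gives
\[
\tfrac12\|A^0\Psi\|_V^2=\tfrac12\|A'\Psi\|_V^2+\Re\sum_{q,k}\widehat\rho_q(k)\langle\alpha_k\alpha_{q-k}\Psi,u_q\Psi\rangle-\tfrac12\sum_q\|u_q\Psi\|^2\!\int V_N|\zeta_q+\phi_q|^2 .
\]
Similarly, $a_k-c_k=\sum_q\widehat\phi_q(k)a^*_{q-k}u_q$. We symmetrize the cross term under $k\mapsto q-k$, use~\eqref{eq:EL}, and normal order the square. This gives
\begin{align*}
\sum_{k\in\hi}k^2\|a_k\Psi\|^2=\sum_{k\in\hi}k^2\|c_k\Psi\|^2&-\Re\sum_q\sum_{k\in S_q}\widehat\rho_q(k)\langle a_ka_{q-k}\Psi,u_q\Psi\rangle\\
&-\sum_{q,k}k^2\widehat\phi_q(k)^2\|u_q\Psi\|^2-\mathcal R,
\end{align*}
where
\[\mathcal R=\sum_{k,q,q'}k^2\widehat\phi_q(k)\widehat\phi_{q'}(k)\langle a_{q'-k}u_q\Psi,a_{q-k}u_{q'}\Psi\rangle.\]
Add the two identities. The terms with $k\in S_q$ cancel, and the negative squares sum to $-\frac12\sum_q\tau_q\|u_q\Psi\|^2$. The terms with $k\in\{0,q\}$ contribute $\sum_q\tau_q\|u_q\Psi\|^2$. Apart from the two completed squares, we are left with
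\begin{equation}\label{eq:left}
\tfrac12N^2\tau_0\|\Psi\|^2+2N\sum_{q\in\lo}\tau_q\|a_q\Psi\|^2+N\sum_{k\in\lo}\widehat\rho_0(k)\Re\langle a_ka_{-k}\rangle+\mathcal C-\mathcal R,
\end{equation}
where $\mathcal C$ collects the terms with $q\ne0$ and $k\notin S_q\cup\{0,q\}$.

\emph{Estimating~\eqref{eq:left}.} By~\eqref{eq:sc2} we may replace $N\tau_q$ and $N\widehat\rho_0(k)$ by $8\pi\ao_V$, at a cost of $\cO(\Lambda^3N^{-1}\langle\cN+1\rangle)$. In $\mathcal C$ we have $|k|\le2\Lambda$, so
\[
|\mathcal C|\lesssim N^{-1/2}\Lambda^{3/2}\langle\cN^2\rangle^{1/2}\langle\cN\rangle^{1/2}\le\langle\Lambda^{-1/2}\cN+\Lambda^{7/2}N^{-1}\cN^2\rangle .
\]
Put $x_{qq'}(k)=N^{-1}\|a_{q'-k}u_q\Psi\|\1_{k\in S_q\cap S_{q'}}$. For each $q'$ we have $\sum_kx_{0q'}^2\le\langle\cN\rangle$ and $\sum_k\sum_{q\ne0}x_{qq'}^2\lesssim N^{-1}\langle\cN^2\rangle$. We use~\eqref{eq:sc1} and apply the Cauchy--Schwarz inequality separately to the terms in which both, one or none of $q,q'$ vanish. This yields
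\[
|\mathcal R|\lesssim\Lambda^{-2}\sum_{k,q,q'}x_{qq'}x_{q'q}\lesssim\langle\Lambda^{-2}\cN+\Lambda N^{-1}\cN^2\rangle .
\]
The same normal ordering, restricted to $q,q'\ne0$, proves~\eqref{eq:C}. There we use $\sum_kk^2\widehat\phi_q(k)^2\lesssim N^{-1}$ and $\sum_k\min(k^2,K^2)\widehat\phi_q(k)^2\lesssim KN^{-2}$.

\emph{Returning to $A$.} Let $Y=A-A^0$. The bounds $|\nu-N|\le\cN+1$ and $|\sqrt{n_0}-\sqrt N|\le\sqrt{\cN}$ give $\|Y\Psi\|_V^2\lesssim N^{-1}\langle(\cN+1)^2\rangle$. Write
\[A^0=N(1+\phi_0)+(Z-N(1+\phi_0))+A'.\]
The middle term has squared $V$-norm $\cO(\langle\cN\rangle)$. By the Cauchy--Schwarz inequality, the products of $Y$ with itself and with the last two terms obey the bound claimed for $\mathcal E$. Since $\int a_y\ud y=0$, the product with the first term equals
\[
N\tau_0\langle\nu-N\rangle=-N\tau_0\langle\cN+\tfrac12\rangle+\cO\big(N^{-1}\langle(\cN+1)^2\rangle\big).
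\]
This changes $N^2$ to $N(N-1)$ in~\eqref{eq:left}, and it changes the coefficient $16\pi\ao_V$ of the low modes to $8\pi\ao_V$. The high modes give the error $\cO(\langle\cN_\hi\rangle)$.
\end{proof}

\subsection{Boson-impurity interactions: a linear transformation}

On $\lo$ we take $\sigma=\sigma^\circ$, $f=f^\circ$ and $\omega=\epsilon$. On $\hi$ we take
\[
\sigma_k=\frac{\eta_k}{\sqrt{1-\eta_k^2}},\qquad f_k=\sqrt N\widehat\varphi(k),\qquad\omega_k=\min(k^2,K^2).
\]
Let $\fw$ be the compression of $W_N$. By Lemma~\ref{lem:scat}, $|\sigma_k|+|f_k|\lesssim k^{-2}$ and $\|g\|_2^2\lesssim\sqrt N=\Lambda^5$. These data therefore define a dressed Hamiltonian, and from now on $\HH$, $\chi$, $E$ and $\|\cdot\|_*$ refer to it.

Put $\cU=\mathcal B_\sigma\mathcal W_f$ and $\widetilde X=\cU^*X\cU$, so that
\[
\widetilde a_k=\gamma_k(a_k+f_k)+\sigma_k(a_{-k}^*+f_k).
\]
The operators $\cU^{\pm1}$ preserve $\mathcal D$, because $k\sigma_k$ and $kf_k$ are square summable. The formula for $\widetilde a_k$ gives $\widetilde\cN_\hi\lesssim\cN_\hi+\Lambda^{-1}$. It also gives
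\begin{gather}
\widetilde a_y=a_y^\hi+\sqrt N\varphi(y)+\widetilde a_y^\lo+s_y,\qquad
\Lambda^{-3}\|\widetilde a_y^\lo\Psi\|^2+\Lambda\|s_y\Psi\|^2\lesssim\langle\cN+1\rangle,\label{eq:ay}\\
d_k:=\widetilde c_k-f_k=a_k+r_k-\widetilde C_k,\qquad r_k=(\gamma_k^{-1}-1)(a_k+f_k),\label{eq:dk}
\end{gather}
where $s_y=\sum_\hi\ue^{\ui ky}(\widetilde a_k-a_k-f_k)$. Since $|\gamma_k^{-1}-1|\lesssim k^{-4}$,
\begin{equation}\label{eq:r}
\sum_{k\in\hi}k^2\|r_k\Psi\|^2\lesssim\Lambda^{-6}\langle\cN+1\rangle .
\end{equation}
We define
\begin{align*}
\cS[\Psi]&=\sum_{|k|>K}(k^2-K^2)\|d_k\Psi\|^2+\tfrac12\|\widetilde A'\Psi\|_V^2\ \ge0,\\
\lambda_N&=\tfrac12N(N-1)\tau_0+N\tau_W+\tfrac12\sum_{k\in\lo}(\epsilon_k-k^2-8\pi\ao_V)+E^{(1)}_\Lambda .
\end{align*}

\begin{prop}\label{prop:trafo}
We have $\lambda_N=4\pi\ao_VN+8\pi\ao_W\sqrt N+\cO(1)$. For $\Psi\in\mathcal D$,
\[
\big|\mathcal H[\cU\Psi]-(\lambda_N+\HH+\cS)[\Psi]\big|\le\tfrac12\cS[\Psi]+C\Lambda^{-1/2}\big(\|\Psi\|_*^2+\Lambda^{-6}\|(\cN+1)\Psi\|^2\big).
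\]
\end{prop}

\begin{proof}
Up to $\cO(k^{-4})$, the summands of the last two terms of $\lambda_N$ are $-\frac12(8\pi\ao_V)^2/(2k^2)$ and $-(8\pi\ao_W)^2/(2k^2)$. They cancel the sums in~\eqref{eq:sc3}, which proves the first claim.

We write $\approx$ for equality up to the last term in the asserted bound. We apply Proposition~\ref{prop:squares} to $\cU\Psi$. Its error is admissible, because $\cN_\hi\le\Lambda^{-2}H_0$. Let $\ell=\sum_\hi k^2f_k(a_k+a_k^*)$.

\emph{The kinetic energy of the high modes.} By~\eqref{eq:dk},
\[
\sum_\hi k^2\|\widetilde c_k\Psi\|^2=\sum_\hi k^2f_k^2\|\Psi\|^2+\langle\ell\rangle+2\Re\sum_\hi k^2f_k\langle r_k-\widetilde C_k\rangle+\sum_\hi k^2\|d_k\Psi\|^2 .
\]
We have $k^2|f_k|\lesssim1$, so the terms with $r_k$ sum to $\cO(\Lambda^{-5/2}\langle\cN+1\rangle)$. The operator $\sum_kk^2f_kC_k$ has the form $\sum_{q\in\lo}a^*(\beta_q)u_q$ with $\|\beta_q\|_2\lesssim N^{-1}\Lambda^{-1/2}$, so it contributes $\cO(\Lambda N^{-1/2}\langle\cN+1\rangle)$. In the last sum, the part with weight $k^2-\omega_k$ belongs to $\cS$. For the remaining part, \eqref{eq:C} and~\eqref{eq:r} give
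\[
\sum_\hi\omega_k\|(d_k-a_k)\Psi\|^2\lesssim\big\langle\Lambda^{-2}(\cN+1)+\Lambda^{-9}(\cN+1)^2\big\rangle.
\]
Hence $\sum_\hi\omega_k\|d_k\Psi\|^2\approx\sum_\hi\omega_k\|a_k\Psi\|^2$. This is the step that requires the cap on $\omega$.

\emph{The potential $W_N$.} Let $t=\cU^*(\sqrt N-\sqrt{n_0})\cU$. Then $0\le t\lesssim N^{-1/2}(\cN+1)$ and $t^2\lesssim\cN+1$. By~\eqref{eq:ay},
\[\cU^*(\sqrt{n_0}+a_y)\cU=\sqrt N(1+\varphi(y))+a_y^\hi+X_y,\qquad X_y=\widetilde a_y^\lo+s_y-t.\]
Since $\|X\Psi\|_W^2\lesssim N^{-1/2}\Lambda^3\langle\cN+1\rangle$, we have $\|(a^\hi+X)\Psi\|_W^2\approx\langle\WW\rangle$. The cross term with $\sqrt N(1+\varphi)$ equals $2\sqrt N\Re\int\rho_W(y)\langle a_y^\hi+X_y\rangle$. In it, $a^\hi$ gives $-2\langle\ell\rangle$ by~\eqref{eq:EL}. The terms $s_y$ and $t$ are negligible because $\sqrt N\|\rho_W\|_1\lesssim1$. For $\widetilde a^\lo$ we use~\eqref{eq:sc2}. Altogether,
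\[
\|(\sqrt{n_0}+a_y)\cU\Psi\|_W^2\approx\Big\langle N\!\int W_N(1+\varphi)^2+\WW-2\ell+8\pi\ao_W\sum_\lo(\widetilde a_k+\widetilde a_k^*)\Big\rangle.
\]

\emph{The low modes.} By the choice of $\sigma^\circ$,
\begin{multline*}
\widetilde H_{\rm Bog}+8\pi\ao_W\sum_\lo(\widetilde a_k+\widetilde a_k^*)\\
=\sum_\lo\Big(\epsilon_k(a_k^*+f_k)(a_k+f_k)+w_k(a_k+a_k^*+2f_k)+\tfrac12(\epsilon_k-k^2-8\pi\ao_V)\Big).
\end{multline*}

\emph{Combining the terms.} We add $\cU^*p^2\cU$, which is given by~\eqref{eq:p2}. On $\hi$, the linear terms are $\ell+\ell-2\ell=0$, and the constants add up to $N\tau_W$. On $\lo$, the choice of $f^\circ$ leaves the linear term of~\eqref{eq:dressed} and the last two terms of $\lambda_N$. What remains is $\HH+\cS$.
\end{proof}

\section{Convergence of the transformed Hamiltonian}\label{sec:conv}

\begin{prop}\label{prop:conv}
Assume Condition~\ref{cond} and let $\lambda=\lambda_N-E-\mu$. Then $H_N-\lambda\ge1$ and
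\[
\big\|\cU^*(H_N-\lambda)^{-1}\cU-(h_\Lambda+\mu)^{-1}\big\|\lesssim\Lambda^{-1/3}.
\]
\end{prop}

The upper bound on the energy relies on the following lemma, which we prove after the proposition.

\begin{lem}[Trial states]\label{lem:trial}
For every $\Phi$ in the domain of $(h_\Lambda)_{\le M}$ there is $\Theta\in\mathcal D\cap\{\cN\le M+3\}$ with $\Pi\Theta=0$ and
\[\|\Theta-T_\chi\Phi\|_*^2+\cS[\Phi+\Theta]\lesssim\Lambda^{-1}\|\Phi\|_*^2.\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
\emph{Lower bound on the energy.} Let $M_1=\Lambda^6=N^{3/5}$. If $\cU\Psi\in\{\cN\le M_1\}$, then
\[\|(\cN+1)\Psi\|^2\lesssim\|(\cN+1)\cU\Psi\|^2\lesssim M_1\|\Psi\|_*^2.\]
We drop $\cS$ in Proposition~\ref{prop:trafo} and use Proposition~\ref{prop:schur}~a) to obtain
\begin{equation}\label{eq:lower}
(H_N-\lambda)_{\le M_1}[\cU\Psi]\ge(1-C\Lambda^{-1/2})(\HH+E+\mu)[\Psi]\ge2\|\Psi\|^2 .
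\end{equation}
To remove the restriction we apply Lemma~\ref{lem:loc} to $H_N-\lambda$, with $b=CN$ and
\[
D[\Psi]=\|p\Psi\|^2+\sum_kk^2\|a_k\Psi\|^2+\|a_ya_{y'}\Psi\|_V^2+\|a_y\Psi\|_W^2+N\|\Psi\|^2 .
\]
The terms of~\eqref{eq:H} that contain $n_0$ have squared norms $\cO(N)\|\Psi\|^2$, so $\pm(H_N-\lambda)\lesssim D\lesssim H_N+N$. Condition~\ref{cond} gives $H_N-\lambda\ge c\,\cN-C\sqrt N\gtrsim M_1$ on $\{\cN\ge M_1/2\}$. The lemma shows that $H_N-\lambda\geq1$, and that the restriction changes the inverse by $\cO(\Lambda^{-2})$. With~\eqref{eq:lower} and Proposition~\ref{prop:schur}~c),
\[
\cU^*(H_N-\lambda)^{-1}\cU\le(\HH+E+\mu)^{-1}+C\Lambda^{-1/2}\le(h_\Lambda+\mu)^{-1}+C\Lambda^{-1/3}.
\]

\emph{Upper bound on the energy.} Let $\Psi=\Phi+\Theta$ be as in Lemma~\ref{lem:trial}. Then $\|\Psi\|_*\lesssim\|\Phi\|_*$ by Proposition~\ref{prop:schur}~b). Put $\Psi'=\1_{\cN\le N}\cU\Psi$. We have $\|\Psi'-\cU\Psi\|\lesssim MN^{-1}\|\Psi\|$, so~\eqref{eq:gap} gives $\|\cU^*\Psi'-\Phi\|\lesssim\Lambda^{-1}\|\Phi\|_*$. By~\eqref{eq:trunc}, Proposition~\ref{prop:trafo}, Lemma~\ref{lem:trial} and Proposition~\ref{prop:schur}~b),
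\begin{align*}
(H_N-\lambda)[\Psi']&\le(\mathcal H-\lambda)[\cU\Psi]+CM^2N^{-1}\|\Psi\|^2\\
&\le(\HH+E+\mu)[\Psi]+C\Lambda^{-1/2}\|\Phi\|_*^2\le(1+C\Lambda^{-1/3})(h_\Lambda+\mu)[\Phi].
\end{align*}
Lemma~\ref{lem:comp} and Proposition~\ref{prop:schur}~c) now give the opposite inequality between the inverses.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trial}]
Let $\fk'$ and $\chi'$ be defined like $\fk$ and $\chi$, but with $\omega_k=k^2$ on all of $\hi$. We take
\[
\Theta=T_{\chi'}\Phi+\Theta_c,\qquad\Theta_c=\frac12\sum_{q\in\lo}\sum_k\widehat\phi_q(k)a_k^*a_{q-k}^*\widetilde u_q\Phi .
\]
We normalize $\|\Phi\|_*=1$ and write $\Psi=\Phi+\Theta$. Note that $\widetilde u_q\Phi\in\ran\Pi$.

\emph{Regularity of $\chi'$.} As for $\chi$, we have $\|\chi'\|_{H^1}^2\lesssim\mu$. Since $W_N\in L^2$, the Kato--Rellich theorem shows that $\chi'\in H^2$. Agmon's inequality in the first variable gives
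\[\|\fw_1\chi'\|_2^2\lesssim\|W_N\|_2^2\|\chi'\|_{H^1}\|\chi'\|_{H^2}.\]
Now $\|W_N\|_2^2+\|F\|_2\lesssim\sqrt N$, so the equation $\fk'\chi'=-F$ implies
\begin{equation}\label{eq:H2}
\|\chi'\|_{H^2}^2\lesssim N\mu .
\end{equation}

\emph{Estimating $\Theta-T_\chi\Phi$.} The function $\fk(\chi'-\chi)=(\fk-\fk')\chi'$ is supported where $\omega_k+\omega_l\ge K^2$. Hence $\langle\chi'-\chi,\fk(\chi'-\chi)\rangle\lesssim K^{-2}N\mu$, and~\eqref{eq:T} gives $\|T_{\chi'-\chi}\Phi\|_*\lesssim\Lambda^{-2}$.

For $k\in\hi$ we have
\begin{equation}\label{eq:akT}
a_k\Theta_c=\sum_{q\in\lo}\widehat\phi_q(k)a_{q-k}^*\widetilde u_q\Phi,
\end{equation}
and the summands are orthogonal. Therefore $\sum_\hi\omega_k\|a_k\Theta_c\|^2\lesssim KN^{-1}=\Lambda^{-2}$. For the other parts of the norm $\|\Theta_c\|_*$ we use the triangle inequality in $q$. The term with index $q$ is the tensor product of $\widetilde u_q\Phi$ with a pair of high bosons of total momentum $q$. The pair has norm $\cO(\|\phi_q\|_2)=\cO(N^{-1}\Lambda^{-1/2})$, and its $\WW$-energy is $\cO(\|W_N\|_1\|\phi_q\|_2^2)$. Moreover $\|\widetilde u_q\Phi\|_*+\Lambda\|\widetilde u_q\Phi\|\lesssim\sqrt{NM}\Lambda$. These parts thus contribute at most
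\[C\Lambda^3\cdot N^{-1}\Lambda^{-1/2}\cdot\sqrt{NM}\Lambda=C\Lambda^{-4/3}.\]
This proves $\|\Theta-T_\chi\Phi\|_*\lesssim\Lambda^{-1}$. In particular $\|\Theta\|_*\lesssim1$, and~\eqref{eq:gap} yields
\begin{equation}\label{eq:small}
\cN_\hi[\Psi]\lesssim\Lambda^{-2},\qquad(\cN+1)[\Theta]\lesssim M\Lambda^{-2}.
\end{equation}

\emph{Estimating the kinetic part of $\cS$.} By~\eqref{eq:dk} and~\eqref{eq:akT}, for $|k|>K$,
\[
d_k\Psi=a_kT_{\chi'}\Phi+r_k\Psi-\widetilde C_k\Theta-\sum_{q\in\lo}\widehat\phi_q(k)(\widetilde a_{q-k}-a_{q-k})^*\widetilde u_q\Phi .
\]
We take the squared norm of each term and sum it against $k^2$. The first term gives $\cO(MK^{-2}N\mu)$ by~\eqref{eq:H2}. The second gives $\cO(\Lambda^{-6})$ by~\eqref{eq:r}. The third gives $\cO(M\Lambda^{-2})$ by~\eqref{eq:C} and~\eqref{eq:small}. The fourth has norm $\cO(\Lambda^3MN^{-1/2}k^{-4})$ and gives $\cO(K^{-3})$.

\emph{Estimating the potential part of $\cS$.} Put $G_y=\widetilde a_y-a_y^\hi$. By~\eqref{eq:ay} and $\|\varphi\|_\infty\lesssim1$, the norm of $G_y$ on $\{\cN\le2M\}$ is $\cO(\sqrt N|\varphi(y)|+\Lambda^2)=\cO(\sqrt N)$. We have
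\[a_y^\hi a_{y'}^\hi\Psi=2\chi'_\hi(y,y')\Phi+\widetilde\Xi_{yy'}\Phi,\]
where $\chi'_\hi$ is the part of $\chi'$ on $\hi\times\hi$, in position space. Hence
\begin{align*}
\widetilde A'_{yy'}\Psi={}&2\chi'_\hi(y,y')\Phi-\widetilde\Xi_{yy'}\Theta+\big([a_y^\hi,G_{y'}]-N\phi_0(y-y')\big)\Psi\\
&+(G_ya^\hi_{y'}+G_{y'}a_y^\hi)\Psi+G_yG_{y'}\Psi+\sqrt N(\widetilde a_y^\hi+\widetilde a_{y'}^\hi)\Psi .
\end{align*}
Using $\|V_N\|_1\lesssim N^{-1}$, we bound the squared $V$-norms of the six terms in turn.
\begin{enumerate}
\item Agmon's inequality and~\eqref{eq:H2} give $\cO(N^{-1}\|\chi'\|_{H^1}\|\chi'\|_{H^2})=\cO(N^{-1/2}\mu)$.
\item This is $\sum_{q\in\lo}\|\widetilde u_q\Theta\|^2\int V_N|\phi_q|^2\lesssim M\Lambda^{-2}$, by~\eqref{eq:sc1} and~\eqref{eq:small}.
\item The bracket equals $\sum_\hi(\sigma_k-\eta_k)\ue^{\ui k(y-y')}=\cO(\Lambda^{-3})$, which gives $\cO(N^{-1})$.
\item This is $\cO(\cN_\hi[\Psi])=\cO(\Lambda^{-2})$.
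\item This is $\cO(N\|\varphi\|_4^4+N^{-1}\Lambda^8)=\cO(\Lambda^{-1})$, since $\|\varphi\|_4^4\lesssim\|\varphi\|_2^2\lesssim N^{-1}\Lambda^{-1}$.
\item This is $\cO(\widetilde\cN_\hi[\Psi])=\cO(\Lambda^{-1})$.\qedhere
\end{enumerate}
\end{proof}

\section{Proof of the main results}\label{sec:main}

Proposition~\ref{prop:conv}, \eqref{eq:ev} and~\eqref{eq:hBF} show that, for every fixed $j$,
\begin{equation}\label{eq:final}
e_j(H_N)=\lambda_N-E-E^{(2)}_\Lambda+e_j(H_\BF)+\cO(\delta_\Lambda),\qquad\Lambda=N^{1/10}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:energy}}

We know $\lambda_N$ from Proposition~\ref{prop:trafo}, so it remains to compute $E+E^{(2)}_\Lambda$ up to order one. Let $\fk_0=(k+l)^2+\omega_k+\omega_l$ and
\[
J=2\sum_{|k|,|l|\le\sqrt N}\frac{(g_k\cdot g_l)^2}{\fk_0(k,l)}.
\]
Since $\fk\ge\fk_0$, we have $E+E^{(2)}_\Lambda\le J+2\|g\|_2^4/N=J+\cO(1)$. For the converse we insert $\xi=\fk_0^{-1}F\1_{|k|,|l|\le\sqrt N}$ in the variational formula~\eqref{eq:var} for $\fk^{-1}$. This gives $E+E^{(2)}_\Lambda\ge J-4\langle\xi,\fw_1\xi\rangle$. As $|\xi(k,l)|\lesssim|k|^{-11/4}|l|^{-5/4}$,
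\[
\langle\xi,\fw_1\xi\rangle\le\|W_N\|_1\sum_l\Big(\sum_k|\xi(k,l)|\Big)^2\lesssim N^{-1/2}N^{1/4}N^{1/4}=1 .
\]
Thus $E+E^{(2)}_\Lambda=J+\cO(1)$.

The summands of $J$ are $\cO(k^{-2}l^{-2}(k^2+l^2)^{-1})$, and the sum of this bound over $l$ is $\cO(|k|^{-3})$. For $|k|\le\sqrt N$, the definition of $f$ and~\eqref{eq:sc2} give
\[
|k^2f_k+4\pi\ao_W|\lesssim k^{-2}+N^{-1/2}(|k|+\Lambda\log N),\qquad|\omega_k-k^2|\lesssim1 .
\]
Up to $\cO(1)$ we may therefore replace $f_k$ by $-4\pi\ao_W/k^2$ and $\omega_k$ by $k^2$. We may also replace the sum by an integral, because differentiating the summand gains a factor $|k|^{-1}+|l|^{-1}$. With $|k|=r$, $|l|=tr$ and $k\cdot l=s|k||l|$, we obtain up to $\cO(1)$
\begin{equation}\label{eq:J}
J\simeq\frac{2(4\pi\ao_W)^4}{(2\pi)^6}\!\!\iint\limits_{1\le|k|,|l|\le\sqrt N}\!\!\frac{(k\cdot l)^2\ud k\ud l}{k^4l^4((k+l)^2+k^2+l^2)}
\simeq32\ao_W^4\int_1^{\sqrt N}\frac{\ud r}r\int_{-1}^1\int_0^\infty\frac{s^2\ud t\ud s}{1+ts+t^2}.
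\end{equation}
The integral over $t$ is $\arccos(s/2)/\sqrt{1-s^2/4}$, whose even part is $\pi/\sqrt{4-s^2}$. The integral over $s$ then equals $\pi(2\pi/3-\sqrt3)$. Together with~\eqref{eq:final} this proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:spect-ref} and Corollary~\ref{cor}}
\makeatletter\def\@currentlabel{\ref{thm:spec}}\makeatother\label{thm:spect-ref}

Theorem~\ref{thm:spec} follows by subtracting~\eqref{eq:final} for $j=0$ from~\eqref{eq:final} for general $j$, since $\delta_\Lambda\lesssim N^{-1/30}(\log N)^2$.

For the corollary we combine Proposition~\ref{prop:conv} and~\eqref{eq:Ah} with~\eqref{eq:shift} and~\eqref{eq:ev}. They show that
\[
\big\|\cU^*(H_N-e_0(H_N)+\ui)^{-1}\cU-(A_\Lambda-e_0(A_\Lambda)+\ui)^{-1}\big\|\lesssim\delta_\Lambda .
\]
The second operator converges in norm to the compact operator $(A_\infty-e_0(A_\infty)+\ui)^{-1}$. Since $\sigma\to\sigma^\circ$ and $f\to f^\circ$ in $\ell^2$, the unitary $\cU$ converges strongly to $U_{\rm B}\mathcal W_{f^\circ}$. This proves the claim for $\theta(t)=(t\pm\ui)^{-1}$, and the Stone--Weierstrass theorem gives the general case.

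Choosing $\theta$ supported near one eigenvalue gives the convergence of the spectral projections. As these have finite rank, the statement on eigenvectors follows. For the unitary groups we use the functions $\ue^{-\ui st}\theta(t)$, with $\theta=1$ on a large interval.\qed

\appendix
\section{The scattering problem on the torus}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:scat}]
The functional in~\eqref{eq:tau} is coercive and strictly convex. It is invariant under $\phi(r)\mapsto\overline{\phi(-r)}$ and under $\phi(r)\mapsto\ue^{\ui qr}\phi(-r)$, which gives the symmetries. Its Euler--Lagrange equation is~\eqref{eq:EL}, and testing this equation with $\phi_q$ gives $\tau_q=\int\overline{\zeta_q}\rho_q=\widehat\rho_q(0)$.

The trial function $\phi=0$ shows that $\tau_q\le\|v_n\|_1\lesssim n^{-1}$. Hence $\int v_n|\phi_q|^2\lesssim n^{-1}$ and $\|\rho_q\|_1\le(\|v_n\|_1\tau_q)^{1/2}\lesssim n^{-1}$, and~\eqref{eq:EL} gives the bound on $\widehat\phi_q$. Since $v_n\in L^2$, the Kato--Rellich theorem shows that $\phi_0\in H^2$. By Agmon's inequality,
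\[
\|\phi_0\|_\infty^2\lesssim\tau_0^{1/2}\|v_n\|_2(1+\|\phi_0\|_\infty)\lesssim1+\|\phi_0\|_\infty .
\]
This proves~\eqref{eq:sc1}.

Let $\psi-1$ be the minimizer in~\eqref{eq:a}. Truncation lowers the functional, so $0\le\psi\le1$. The Euler--Lagrange equation gives $\int v\psi=8\pi\ao_v$ and $\psi=1-G*(v\psi)$, where $G(r)=(8\pi|r|)^{-1}$. Put $m=v_n\psi(n\,\cdot)$, so that $\psi(n\,\cdot)=1-G*m$ and $\int m=8\pi\ao_v/n$. By~\eqref{eq:EL}, $\phi_q=-G_q*\rho_q$ with $\widehat G_q(k)=\1_{S_q}(k)(k^2+(q-k)^2)^{-1}$. The identity $\int m(\zeta_q+\phi_q)=\int\psi(n\,\cdot)\rho_q$ therefore reads
\begin{equation}\label{eq:green}
\tau_q=\int m\,\zeta_q+\iint m(r)(G-G_q)(r-r')\rho_q(r')\ud r\ud r' .
\end{equation}
Both $m$ and $\rho_q$ are supported in $|r|\lesssim n^{-1}$. Near the origin, $G$ differs from the Green function of $-2\Delta$ on $\T^3$ by a smooth function. As $\Lambda^2\le n$, it follows that $G-G_0=b_\Lambda+\cO(1)$ for $|r|\lesssim n^{-1}$, where $b_\Lambda=\sum_\lo(2k^2)^{-1}\lesssim\Lambda$. For $q=0$, \eqref{eq:green} becomes
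\[\tau_0=\frac{8\pi\ao_v}n(1+b_\Lambda\tau_0)+\cO(n^{-2}),\]
and one iteration gives~\eqref{eq:sc3}.

For general $q$ we have $\int m\zeta_q=8\pi\ao_v/n+\cO(\Lambda n^{-2})$ and $|\widehat G_q(k)-\widehat G_0(k)|\lesssim\Lambda|k|^{-3}$. Replacing $G_q$ by $G_0$ in~\eqref{eq:green} thus costs at most
\[
C\frac\Lambda n\sum_{k\ne0}\frac{|\widehat m(k)|}{|k|^3}\lesssim\frac\Lambda n\big(\|m\|_1\log n+\|m\|_2n^{-3/2}\big)\lesssim\frac{\Lambda\log n}{n^2}.
\]
Hence $|n\tau_q-8\pi\ao_v|\lesssim\Lambda n^{-1}\log n$. Finally, the support of $\rho_q$ gives $|\widehat\rho_q(k)-\tau_q|\lesssim|k|n^{-2}$, and~\eqref{eq:sc2} follows.
\end{proof}

\end{document}
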